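\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[breaklinks]{hyperref}

\newcommand{\E}{\mathop{\mathbf{E}}}
\newcommand{\Var}{\mathop{\mathbf{Var}}}
\newcommand{\emb}{\mathrm{emb}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A Tight Trade-off between Two Property Testing Models for Bounded Degree Directed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare two ways of testing properties of $n$-vertex digraphs with indegrees and outdegrees at most $d$. A \emph{bidirectional} tester may follow edges in both directions, and a \emph{unidirectional} tester may only follow them forwards. Czumaj, Peng and Sohler [STOC 2016] showed that a constant number $q$ of bidirectional queries can be replaced by $n^{1-d^{-\Theta(q)}}$ unidirectional queries. Peng and Wang [ICALP 2023] showed that the exponent must tend to $1$. Their lower bound has the form $n^{1-O(1/\log q)}$ and uses a different property for each proximity parameter $\eps$.

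We prove that the right answer is $n^{1-\Theta(1/(dq))}$. Every $q$-query bidirectional tester can be replaced by a unidirectional tester with $O(dn^{1-1/(dq)})$ queries, even when $q$ grows with $n$. Conversely, for every $d\ge2$ a single property matches this bound, up to an absolute constant in the $\Theta$, for all small $\eps$ simultaneously. We also show that the unidirectional query complexity of testing strong connectivity is $n^{1-\Theta(\sqrt{\eps})}$. The previous bounds for this problem were $\Omega(\sqrt n)$ and $n^{1-\Omega(\eps)}$.
\end{abstract}

\section{Introduction}
A property tester is a randomized algorithm that inspects a small part of a large input and decides whether the input has a given property or is far from having it. The subject goes back to Rubinfeld and Sudan \cite{RS96} and to Goldreich, Goldwasser and Ron \cite{GGR98}. Goldreich and Ron \cite{GR02} brought it to bounded-degree graphs, and the book \cite{Gol17} gives an overview.

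For directed graphs (digraphs), Bender and Ron \cite{BR02} distinguished two kinds of access. In the \emph{bidirectional} model, a tester can ask for the out-neighbors and the in-neighbors of a vertex. In the \emph{unidirectional} model, it can ask only for the out-neighbors, as a crawler does on the web. We consider \emph{$d$-bounded} digraphs, in which all indegrees and outdegrees are at most $d$.

Strong connectivity gave the first separation between the models. It is testable with $\tilde O(1/\eps)$ bidirectional queries, but needs $\Omega(\sqrt n)$ unidirectional queries \cite{BR02}. Goldreich \cite{Gol10} and Hellweg and Sohler \cite{HS12} found sublinear unidirectional testers for it; the one in \cite{HS12} makes $n^{1-\Omega(\eps)}$ queries. Czumaj, Peng and Sohler \cite{CPS16} then proved a general transformation: a bidirectional tester with a constant number $q$ of queries yields a unidirectional tester with $n^{1-d^{-\Theta(q)}}$ queries.

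Peng and Wang \cite{PW23} showed that the exponent in such a transformation cannot stay away from $1$. Their main theorem gives, for each small $\eps$, a property $P_{\eps,d}$ that is constant-query testable in the bidirectional model and needs $n^{1-f(\eps,d)}$ unidirectional queries, where $f(\eps,d)\to0$ as $\eps\to 0$. The property is $H$-freeness for a digraph $H$ with $k$ source components, and the lower bound is $\Omega(n^{1-1/k})$. Only a $2^{-\Theta(k)}$ fraction of the vertices of their hard instances lie in copies of $H$. Hence $f$ is of order $1/\log(1/\eps)$, or $1/\log q$ in terms of the bidirectional complexity.

This leaves two questions. \emph{Where between $d^{-\Theta(q)}$ and $1/\log q$ is the true saving in the exponent?} And \emph{can one fixed property exhibit the separation for all $\eps$?} We answer both.

We first fix the definitions. Digraphs have vertex set $[n]$ and no loops or parallel edges. Properties are invariant under relabeling. A query asks for the $i$-th out-neighbor of a vertex or, in the bidirectional model, for its $i$-th in-neighbor. The answer is $\bot$ if there are fewer than $i$ such neighbors. A $d$-bounded digraph is \emph{$\eps$-far} from a property $P$ if more than $\eps dn$ edge insertions and deletions are needed to turn it into a $d$-bounded digraph in $P$. An \emph{$\eps$-tester} accepts each digraph in $P$ and rejects each $\eps$-far digraph with probability at least $2/3$, for every ordering of the adjacency lists. It has \emph{one-sided error} if it never rejects a digraph in $P$. We count only queries. All our lower bounds apply to adaptive testers with two-sided error.

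\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that for every $d\ge2$ there is a property $P_d$ of $d$-bounded digraphs for which the following holds. Let $0<\eps\le c/d$, $q=(\eps d)^{-2}$ and $n\ge dq$. Then $P_d$ has a bidirectional $\eps$-tester with one-sided error and at most $Cq$ queries, while every unidirectional $\eps$-tester for $P_d$ makes at least $\frac cd\, n^{1-C/(dq)}$ queries.
\end{theorem}

No property has a larger separation, apart from the value of $C$ and factors depending only on $d$.

\begin{theorem}\label{thm:transform}
Let $n,q\ge1$ and $d\ge2$ be arbitrary. If a property of $n$-vertex $d$-bounded digraphs has a bidirectional $\eps$-tester with $q$ queries, then it has a unidirectional $\eps$-tester with at most $6000\,d\,n^{1-1/(dq)}$ queries.
\end{theorem}

Thus, for every $d\ge2$ and every $q$ above an absolute constant, the worst-case cost of giving up the incoming edges is $n^{1-\Theta(1/(dq))}$ queries, with absolute constants in the $\Theta$. In particular, the unidirectional complexity of $P_d$ is $n^{1-\Theta(\eps^2d)}$.

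The property $P_d$ is designed for the purpose. The next theorem shows that the separation of \cite{PW23} also holds, with a polynomial $f$, for the most familiar digraph property.

\begin{theorem}\label{thm:strong}
Let $d\ge2$ and $0<\eps\le1/(120d)$ be constants. The query complexity of $\eps$-testing strong connectivity in the unidirectional model is $\Omega(n^{1-14\sqrt\eps})$ and $O(n^{1-\sqrt\eps/8})$.
\end{theorem}

In Theorem~\ref{thm:main}, $q$ is large because $\eps$ is small. The same trade-off holds at a fixed $\eps$.

\begin{theorem}\label{thm:fixed}
There is an absolute constant $\eps_0>0$ such that, for all integers $5\le\ell\le n/81$, some property of $n$-vertex $2$-bounded digraphs has a bidirectional $\eps_0$-tester with $O(\ell)$ queries and requires $\Omega(n^{1-O(1/\ell)})$ queries for $\eps_0$-testing in the unidirectional model.
\end{theorem}

So $\log n$ is the threshold. For constant $d$, Theorem~\ref{thm:transform} turns $o(\log n)$ bidirectional queries into $o(n)$ unidirectional queries. Theorem~\ref{thm:fixed} with $\ell=\lceil\log n\rceil$ gives an $O(\log n)$ versus $\Omega(n)$ separation.

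Finally, we look at the constant in the exponent. A \emph{vertex query} returns the set of in-neighbors and the set of out-neighbors of a vertex. For such queries we determine the denominator in the exponent to within one.

\begin{theorem}\label{thm:vertex}
Let $d,q\ge2$ be constants and let $n$ be sufficiently large.
\begin{enumerate}
\item A property that has an $\eps$-tester with $q$ vertex queries has a unidirectional $\eps$-tester with $O(n^{1-1/((d-1)q+1)})$ queries.
\item For some constant $\eps>0$, some property has an $\eps$-tester with $q$ vertex queries and requires $\Omega(n^{1-1/((d-1)q)})$ queries for $\eps$-testing in the unidirectional model.
\end{enumerate}
\end{theorem}

The first item applies to ordinary queries too. We do not determine the best constant in the exponent for ordinary queries, nor the one in Theorem~\ref{thm:strong}.

\subsection{Discussion of previous ideas and our techniques}
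The lower bounds in \cite{HS12,PW23} rest on the moment method of Raskhodnikova, Ron, Shpilka and Smith \cite{RRSS09}. With $o(n^{1-1/k})$ queries, a tester is unlikely to see $k$ hidden edges enter the same small gadget. It therefore cannot distinguish two distributions of gadgets that look alike on any $k-1$ such edges. We keep this principle. We use the notion of bounded indistinguishability \cite{BIVW16} in place of proportional moments, which allows arbitrary gadgets and gives a short proof that is uniform in $k$.

The main task is then to find two such distributions that differ on a constant fraction of the gadgets, rather than on a $2^{-k}$ fraction. For Theorem~\ref{thm:main} we combine three ingredients.
\begin{itemize}
\item We store a bit in the indegree of a vertex. Three bidirectional queries read the bit, up to erasures, while fewer than $d/4$ incoming edges reveal nothing about it. This gives the factor $d$.
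\item We let $m^2$ such bits form either a word of a low-rate code with large dual distance, or a uniformly random word. This gives the factor $q\approx m^2$. Dual distance is a standard source of hardness in testing \cite{BHR05}.
\item We let $m$ disjoint cycles read the same word, so that repairing a gadget takes $\Omega(m)$ modifications. The cost of testing all values of $m$ at once is then a geometric series, and a single property is tight for every $\eps$.
\end{itemize}
The indegree distributions that we use are variants of the dual polynomials for OR and Majority due to \v{S}palek \cite{Spa08} and to Bun and Thaler \cite{BT15}.

The transformation of \cite{CPS16} estimates the frequencies of all discs of radius $O(q)$, and a disc can have exponentially many edges. We avoid discs. The acceptance probability of the given tester is a polynomial of degree at most $dq$ in variables that say which out-lists are present. We evaluate this polynomial from a random sample by the Horvitz--Thompson estimator \cite{HT52}. For Theorem~\ref{thm:vertex} we add the observation of \cite{HS12} that a subgraph is found by sampling one vertex in each of its source components.

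For strong connectivity we follow \cite{Gol10,HS12} in counting small strongly connected pieces that no edge enters. Such a piece has room for $O(1/\eps)$ entering edges. The exponent $\sqrt\eps$ arises because the OR of $M$ bits has approximate degree $\Theta(\sqrt M)$ \cite{NS94}. Wu and Yang \cite{WY19} use Chebyshev polynomials in a similar way to estimate support size.

\subsection{Other related work}
Czumaj, Peng and Wang \cite{CPW26} proved that for each $\eta>0$ there is an $\eps$ for which testing acyclicity needs $\Omega(n^{1-\eta})$ unidirectional queries. Acyclicity is not constant-query testable in the bidirectional model \cite{BR02}, so this is not a separation of the kind studied here. Apers, Magniez, Sen and Szab\'o \cite{AMSS25} initiated quantum testing in the unidirectional model. Peng and Wu \cite{PWu26} proved quantum analogues of the results of \cite{CPS16,PW23}.

Theorem~\ref{thm:transform} produces a tester that only reads the out-lists of random vertices. Conversions of general testers into sample-based ones are known for strings over constant-size alphabets \cite{FLV15,DGL21}. They do not apply to adjacency lists, whose alphabet has size $n$.

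\section{A Lower Bound for the Hidden Port Problem}
All our lower bounds come from one auxiliary problem.

\begin{definition}[\textbf{Agreement}]
Two distributions on $\{0,1\}^M$ \emph{agree below order $k$} if they have the same marginal on every set of fewer than $k$ coordinates.
\end{definition}

Let $\mu_0,\mu_1$ be distributions on $\{0,1\}^M$. We call the coordinates \emph{ports}. In the \emph{hidden port problem} with $N$ items there is an unknown bit $b$. Each item $a\in[N]$ gets a string $x^a\sim\mu_b$, and each port $p$ gets a uniformly random permutation $\pi_p$ of $[N]$, all independently. A query $(p,i)$ returns the item $a=\pi_p(i)$ and the bit $x^a_p$.

\begin{theorem}\label{thm:port}
Suppose that $\mu_0$ and $\mu_1$ agree below order $k$. For any algorithm with $T\le kN^{1-1/k}/1000$ queries, the acceptance probabilities under $b=0$ and $b=1$ differ by at most $1/100$.
\end{theorem}

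\subsection{Proof of Theorem \ref{thm:port}}
We may assume that the algorithm is deterministic and never repeats a query. Call a transcript \emph{light} if every item appears in fewer than $k$ answers. The probability of a given light transcript is the probability that the permutations take the recorded values, times the product over all items of the $\mu_b$-probability of the recorded bits. This does not depend on $b$. So it suffices to bound the probability that the transcript is not light.

Call a query \emph{early} if at most $N/2$ previous queries used the same port. Given the past, the returned item is uniform among those not yet returned for that port. Hence an early query returns a prescribed item with probability at most $2/N$. At most $h=\lfloor 2T/N\rfloor$ ports receive a query that is not early, and each port returns each item at most once. An item that appears $k$ times is therefore returned by at least $k-h$ early queries.

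Put $\lambda=N^{-1/k}$, so that $T\le k\lambda N/1000$ and $h\le k\lambda/500$. By the union bound, the transcript fails to be light with probability at most
\[
N\binom{T}{k-h}\Big(\frac2N\Big)^{k-h}
\le\lambda^{-k}\Big(\frac{2eT}{(k-h)N}\Big)^{k-h}
\le\lambda^{-h}\,180^{-(k-h)}
\le\big(e^{1/500}\,180^{-0.998}\big)^k<\frac1{100}.
\]
The third inequality uses $\lambda\ln(1/\lambda)\le1$. \qed

\subsection{From ports to digraphs}
A \emph{template} is a digraph $\Gamma$ with $M$ ports, each attached to one of its vertices. Given $\mu_0,\mu_1$ and integers $N,D\ge1$, we define random digraphs $G_0,G_1$.

Take $ND$ disjoint copies $\Gamma_{a,j}$ of $\Gamma$, for $a\in[N]$ and $j\in[D]$. Add $MN$ \emph{feeder} vertices $f_{p,i}$, for $p\in[M]$ and $i\in[N]$. To form $G_b$, draw independent strings $x^{a,j}\sim\mu_b$ and independent uniform permutations $\pi_{p,j}$ of $[N]$. For each $p,i,j$, let $a=\pi_{p,j}(i)$. If $x^{a,j}_p=1$, add an edge from $f_{p,i}$ to the vertex of $\Gamma_{a,j}$ that carries port $p$.

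A vertex of a copy thus gains one incoming edge for each of its ports whose bit is $1$. A feeder gains at most $D$ outgoing edges, and they go to different copies. There are $N(D|V(\Gamma)|+M)$ vertices. We may add further vertices and edges, fixed in advance and the same for both values of $b$. Unless we say otherwise, we pad to $n$ vertices with isolated vertices.

\begin{lemma}\label{lem:graph}
Suppose that $\mu_0,\mu_1$ agree below order $k$, that $G_0$ is always in $P$, and that $G_1$ is $\eps$-far from $P$ with probability at least $9/10$. Then every unidirectional $\eps$-tester for $P$ makes more than $kN^{1-1/k}/(1000D)$ queries.
\end{lemma}
\begin{proof}
Consider the hidden port problem with the $MD$ ports $(p,j)$ and the product distributions $\mu_b^{\otimes D}$. These also agree below order $k$. Only the out-lists of feeders are random. If we list the random edges of a feeder in order of $j$, then its out-list is determined by $D$ queries to the hidden port problem. A tester accepts $G_0$ with probability at least $2/3$ and $G_1$ with probability at most $1/3+1/10$. Now apply Theorem~\ref{thm:port}.
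\end{proof}

\subsection{Distributions that agree to a high order}
\begin{lemma}\label{lem:dist}
\begin{enumerate}
\item For every $\Delta\ge1$ there are an integer $0\le t<\Delta$ and distributions $\nu_0,\nu_1$ on $\{0,1\}^\Delta$ that agree below some order $\kappa\ge(\Delta+1)/4$, such that the Hamming weight of a string from $\nu_b$ equals $t+b$ with probability at least $1/4$ and never equals $t+1-b$.
\item For every $M\ge1$ there are distributions $\mu_0,\mu_1$ on $\{0,1\}^M$ that agree below some order $k\ge\sqrt M$, such that $\mu_0(0^M)=0$ and $\mu_1(0^M)\ge1/13$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a set $X$ of at least two possible Hamming weights, let $\psi(x)=\prod_{y\in X\setminus\{x\}}(x-y)^{-1}$. The signs of $\psi$ alternate along $X$ and split $X$ into two classes. By Lagrange interpolation, $\sum_{x\in X}\psi(x)g(x)=0$ for every polynomial $g$ of degree less than $|X|-1$. So the two classes have the same total $|\psi|$-mass, and normalizing $|\psi|$ on each class gives two distributions with equal moments of all orders less than $|X|-1$.

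Draw a weight from one of these distributions, and then a uniform string of that weight. Given the weight, the probability of a pattern on $j$ coordinates is a polynomial of degree at most $j$ in the weight. Hence the two distributions on strings agree below order $|X|-1$.

For the first item, if $\Delta\le3$, take $t=0$, $\kappa=1$ and point masses on strings of weights $0$ and $1$. Otherwise let $r=\lfloor\Delta/4\rfloor$, $t=2r$ and $X=\{t-1,t+1\}\cup\{t+2i:|i|\le r\}$. Then $\kappa=2r+2\ge(\Delta+1)/4$. For $0<|i|\le r$ we have
\[
\Big|\frac{\psi(t+2i)}{\psi(t)}\Big|=\frac{(r!)^2}{(4i^2-1)(r-i)!(r+i)!}\le\frac1{4i^2-1},
\qquad
\Big|\frac{\psi(t+1)}{\psi(t)}\Big|=\frac12\prod_{j=1}^r\frac{4j^2}{4j^2-1}\ge\frac12 .
\]
The class of $t$ does not contain $t\pm1$, and $\sum_{i\ne0}1/(4i^2-1)=1$. So each class has mass at most $2|\psi(t)|$. Let $\nu_0$ come from the class of $t$, and $\nu_1$ from the class of $t+1$.

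For the second item, let $r=\lfloor\sqrt{M-1}\rfloor$ and $X=\{0\}\cup\{1+i^2:0\le i\le r\}$. Then $k=r+1\ge\sqrt M$. For $1\le i\le r$,
\[
\Big|\frac{\psi(1+i^2)}{\psi(0)}\Big|=\frac2{1+i^2}\cdot\frac{(r!)^2}{(r-i)!(r+i)!}\prod_{j=1}^r\Big(1+\frac1{j^2}\Big)\le\frac{2e^{\pi^2/6}}{1+i^2}\le\frac{12}{1+i^2}.
\]
The class of $0$ consists of $0$ and the points $1+i^2$ with $i$ odd. Since $\sum_{i\ge1\text{ odd}}1/(1+i^2)<1$, its mass is at most $13|\psi(0)|$. Let $\mu_1$ come from this class, and $\mu_0$ from the other.
\end{proof}

We also need the Gilbert--Varshamov construction.

\begin{lemma}\label{lem:code}
There is an absolute constant $\gamma>0$ such that for every $L$ there is a code $\mathcal C\subseteq\{0,1\}^L$ with $|\mathcal C|\le2^{\lceil L/20\rceil}$ in which any set of at most $\gamma L$ coordinates of a uniform codeword is uniformly distributed.
\end{lemma}
\begin{proof}
Choose $\gamma<1/2$ with binary entropy less than $1/20$. Pick $v_1,\dots,v_L\in\mathbb F_2^{\lceil L/20\rceil}$ in turn, so that none is a sum of at most $\gamma L$ earlier ones. This is possible since there are fewer than $2^{L/20}$ such sums. Any $\lfloor\gamma L\rfloor$ of the vectors are linearly independent. Let $\mathcal C$ be the image of $z\mapsto(\langle v_i,z\rangle)_{i\in[L]}$.
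\end{proof}

\section{Lower Bounds for the Separation}
In this section we prove Theorems~\ref{thm:main} and~\ref{thm:fixed}. When a digraph is modified, we call a vertex \emph{touched} if it is an endpoint of an inserted or deleted edge. Each modification touches two vertices.

\subsection{Proof of Theorem \ref{thm:main}}
\noindent\textbf{The property.} Take $\nu_0,\nu_1,\kappa,t$ from Lemma~\ref{lem:dist} with $\Delta=d-1$, so that $\kappa\ge d/4$. The \emph{symbol} of a vertex is $0$ if its indegree is $t+1$, is $1$ if its indegree is $t+2$, and is $*$ otherwise. Three bidirectional queries determine it.

For each $m\ge2$, let $\mathcal C_m$ be the code from Lemma~\ref{lem:code} with $L=m^2$, viewed as a set of $m\times m$ arrays. Let $\overline{\mathcal C}_m$ be its closure under cyclic shifts of the order of the rows. An array over $\{0,1,*\}$ \emph{matches} a binary array if the two are equal wherever the first is not $*$.

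A \emph{ring} is a directed cycle $u_1\to\dots\to u_m\to u_1$ whose vertices all have indegree $1$ and outdegree $2$. No edge enters a ring, so distinct rings are disjoint. A ring of length $m$ \emph{reads} an $m\times m$ array as follows. Start at the out-neighbor of $u_i$ that is not on the ring, and walk forwards as long as the current vertex has outdegree $1$. If this walk has between $m$ and $2m$ vertices and ends at a vertex of outdegree $0$, then row $i$ consists of the symbols of its last $m$ vertices. Otherwise row $i$ is all $*$.

A ring is \emph{bad} if its array matches no element of $\overline{\mathcal C}_m$. This does not depend on which vertex is called $u_1$. We let $P_d$ be the property of having no bad ring. Put $s=1/(\eps d)$, so that $q=s^2$.

\medskip
\noindent\textbf{The bidirectional tester.} Deleting one cycle edge from every bad ring gives a digraph in $P_d$. Indeed, the vertices of a broken ring lie on no cycle and cannot be reached from outside it, and only their degrees have changed. So every ring of the new digraph was a ring before, reads the same array as before, and is not bad.

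An $\eps$-far digraph therefore has more than $n/s$ bad rings. More than $n/(2s)$ of them have length at most $2s$. Let $J=\lceil\log_2(2s)\rceil$. In round $j=1,\dots,J$, the tester samples $\lceil8s/2^j\rceil$ vertices. From each it walks backwards to check whether the vertex lies on a ring of length at most $2^j$. If so, it reads the array and rejects if the ring is bad. Each sample costs $O(4^j)$ queries, so the total is $O(s2^J+4^J)=O(q)$.

The tester never rejects a digraph in $P_d$. Let $B_j$ be the number of bad rings with length in $(2^{j-1},2^j]$. An $\eps$-far digraph is accepted with probability at most
\[
\exp\Big(-\sum_{j=1}^J\frac{8s}{2^j}\cdot\frac{2^{j-1}B_j}{n}\Big)\le e^{-2}<\frac13 .
\]

\medskip
\noindent\textbf{The hard instances.} Let $m=\lfloor s/64\rfloor$. By taking $c$ small we may assume that $m$ exceeds any given absolute constant. The template $\Gamma$ consists of
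\begin{itemize}
\item $m$ cycles $u_{r,1}\to\dots\to u_{r,m}\to u_{r,1}$, for $r\in[m]$;
\item $m$ paths $v_{i,1}\to\dots\to v_{i,2m}$, for $i\in[m]$;
\item the edges $u_{r,i}\to v_{i,r}$, for $r,i\in[m]$.
\end{itemize}
The $m^2$ vertices $v_{i,m+j}$, for $i,j\in[m]$, are the \emph{hubs}. Each hub carries $d-1$ ports. We take $D=d$ and $N=\lfloor n/(4dm^2)\rfloor\ge1$. Then $G_0$ and $G_1$ are $d$-bounded, fit into $n$ vertices, and contain $Nd\ge n/(8m^2)$ copies of $\Gamma$. Their rings are exactly the cycles of the copies. All $m$ rings of a copy read the same array, namely the symbols of its hubs.

To draw from $\mu_b$, first draw an array $w$, uniformly from $\mathcal C_m$ if $b=0$ and uniformly from $\{0,1\}^{m\times m}$ if $b=1$. Then, independently for each $i,j$, draw the bits of the ports at $v_{i,m+j}$ from $\nu_{w_{ij}}$. The symbol of this hub is $w_{ij}$ with probability at least $1/4$, and is $*$ otherwise. In particular $G_0\in P_d$ always.

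\begin{claim}
The distributions $\mu_0,\mu_1$ agree below order $k=\kappa(\lfloor\gamma m^2\rfloor+1)\ge\gamma dm^2/4$.
\end{claim}
\begin{proof}
Fix a set of fewer than $k$ ports. At most $\gamma m^2$ hubs carry $\kappa$ or more of them. The entries of $w$ at these hubs are uniform for both values of $b$. At every other hub, the distribution of the chosen ports does not depend on $w$.
\end{proof}

\begin{claim}
With probability at least $9/10$, the digraph $G_1$ is $\eps$-far from $P_d$.
\end{claim}
\begin{proof}
Call a copy \emph{robust} if there is no set of at least $m/2$ rows on which its array matches an element of $\overline{\mathcal C}_m$. In $G_1$ the symbols of the hubs are independent, and each takes each of the values $0$ and $1$ with probability at least $1/8$. So a copy fails to be robust with probability at most
\[
2^m\cdot m2^{\lceil m^2/20\rceil}\cdot(7/8)^{m^2/2}\le1/100
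\]
for large $m$, because $\frac12\log_2(8/7)>0.09$. By Markov's inequality, at least half of the copies are robust with probability at least $9/10$.

Suppose that this happens, and modify $G_1$ into a digraph in $P_d$. If a robust copy has at most $m/2$ touched vertices, then one of its rings and at least $m/2$ of its paths are untouched. That ring is still a ring, and the corresponding rows of its array are unchanged, so it is bad. Hence every robust copy has more than $m/2$ touched vertices. The number of modifications exceeds $\frac12\cdot\frac m2\cdot\frac{Nd}2\ge\frac n{64m}\ge\eps dn$.
\end{proof}

\noindent\textbf{Putting things together.} By Lemma~\ref{lem:graph}, a unidirectional $\eps$-tester makes more than
\[
\frac{kN^{1-1/k}}{1000d}\ge\frac{\gamma dm^2}4\cdot\frac n{8dm^2}\cdot\frac{n^{-1/k}}{1000d}=\frac{\gamma}{32000\,d}\,n^{1-1/k}
\]
queries. Since $k\ge\gamma dm^2/4=\Omega(dq)$, the theorem follows. \qed

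\subsection{Proof of Theorem \ref{thm:fixed}}
\noindent\textbf{The property.} There is an absolute constant $h>0$ such that for every $\ell\ge5$ some $4$-regular graph $\Lambda$ on $\ell$ vertices has at least $h|S|$ edges leaving each set $S$ of at most $\ell/2$ vertices \cite{Bol88}. Orient $\Lambda$ along an Euler tour, and subdivide each of its $2\ell$ edges with $20$ new vertices, called hubs. This gives a strongly connected digraph $\Gamma$ with $41\ell$ vertices and $L=40\ell$ hubs. Let $\mathcal C$ be the code of length $L$ from Lemma~\ref{lem:code}.

In a $2$-bounded digraph $G$, call a vertex set $W$ \emph{good} if no edge leaves $W$ and there is an isomorphism from $\Gamma$ to $G[W]$ under which the indegrees in $G$ of the hubs, each reduced by $1$, form a codeword. A vertex is \emph{valid} if it has indegree $0$ or lies in a good set. The property is that all vertices are valid.

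A good set is the set of vertices reachable from any of its members, so validity can be checked with $O(\ell)$ queries. Deleting all edges that enter invalid vertices makes every vertex valid. Hence an $\eps$-far digraph has more than $\eps n$ invalid vertices, and there is an $\eps$-tester with $O(\ell/\eps)$ queries.

\medskip
\noindent\textbf{The hard instances.} Use the template $\Gamma$ with one port at each hub, $D=1$ and $N=\lfloor n/(81\ell)\rfloor$. Let $\mu_0$ be uniform on $\mathcal C$ and let $\mu_1$ be uniform on $\{0,1\}^L$. They agree below order $k=\lfloor\gamma L\rfloor+1$, and $G_0$ always has the property.

Consider triples $(\Sigma,\phi,w)$, where $\Sigma$ is a weakly connected subgraph of the oriented $\Lambda$ with at least $\ell$ edges, $\phi$ is an injective homomorphism from $\Sigma$ to $\Lambda$, and $w\in\mathcal C$. There are at most $2^{2\ell}\cdot\ell2^{2\ell}\cdot2^{2\ell}$ triples, since an edge has at most two possible images once the image of one endpoint is known. A triple \emph{explains} a copy if the bit at each hub of $\Sigma$ equals the bit of $w$ at the corresponding hub of $\phi(\Sigma)$. In $G_1$ this has probability at most $2^{-20\ell}$. So a given copy is explained by some triple with probability at most $\ell2^{-14\ell}<1/100$. With probability at least $9/10$, at least half of the copies are unexplained.

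Now modify $G_1$ so that all vertices become valid, and consider a copy with at most $h\ell/80$ touched vertices. Remove from $\Lambda$ the at most $h\ell/20\le\ell/5$ edges whose subdivided paths contain a touched vertex, endpoints included. By expansion, the resulting components of size at most $\ell/2$ have at most $\ell/10$ vertices in total. So there is one further component $\Sigma$, and it has at least $2\ell-4\ell/10-\ell/5\ge\ell$ edges.

The subdivision of $\Sigma$ is untouched and weakly connected, and its vertices have positive indegree. Hence it lies in a single good set. Hubs are recognized by having outdegree $1$, so this inclusion yields a triple that explains the copy.

Every unexplained copy therefore has more than $h\ell/80$ touched vertices, and $\Omega(\ell N)=\Omega(n)$ modifications are needed. For a suitable $\eps_0$, Lemma~\ref{lem:graph} gives the lower bound $kN^{1-1/k}/1000=\Omega(n^{1-1/k})$. \qed

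\section{Upper Bounds for the Transformation}
In this section, distances are measured in the underlying undirected graph. We run a tester on a digraph whose vertices have been relabeled by a uniformly random permutation $\pi$. A query is \emph{fresh} if its label has not occurred in an earlier query or answer. We use two facts, which hold as long as the order of the lists does not depend on $\pi$. Given the past, the vertex behind a fresh query is uniform among the vertices not yet seen. Moreover, each queried vertex is joined to a freshly queried vertex by a path of length at most $q-1$ that consists of queried vertices.

\subsection{Proof of Theorem \ref{thm:transform}}
Let $K=dq$ and $\rho=1000n^{-1/K}$. If $\rho\ge1$, we read the whole input $G$ with $dn\le1000dn^{1-1/K}$ queries. So assume that $\rho<1$, which implies $n\ge4q$.

\medskip
\noindent\textbf{A polynomial.} For $y\in\{0,1\}^n$, let $G_y$ consist of the edges of $G$ whose tail $u$ has $y_u=1$. Order its lists by the original vertex names. Let $f(y)$ be the probability that the bidirectional tester accepts $G_y$ after a random relabeling. We have to decide whether $f(\one)\ge2/3$ or $f(\one)\le1/3$.

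Fix $G$, the relabeling and the coins of the tester. A query for an out-neighbor of $v$ is answered by reading $y_v$. A query for an in-neighbor of $v$ is answered by reading $y_u$ for the at most $d$ in-neighbors $u$ of $v$ in $G$. So $f$ is an average of decision trees of depth at most $K$, and it extends to a multilinear polynomial of degree at most $K$. Write
\[
f(y)=\sum_{|A|\le K}c_A\prod_{u\in A}y_u=\sum_{|B|\le K}e_B\prod_{u\in B}(y_u-1).
\]

\begin{claim}\label{cl:coeff}
We have $\sum_{B\ne\emptyset}e_B^2\le2\cdot24^K/n$.
\end{claim}
\begin{proof}
A decision tree that first reads $y_u$ equals $g_1+(y_u-1)g_1-(y_u-1)g_0$, where $g_0,g_1$ are its subtrees. By induction on the depth and by averaging, $\sum_B|e_B|\le3^K$.

Changing $y_u$ affects a run of the tester only if the run queries $u$ or an out-neighbor of $u$ in $G$. In that case some fresh query lands within distance $q$ of $u$ in $G$. There are at most $2(2d)^q\le2\cdot2^K$ such vertices, and at least $n-2q\ge n/2$ vertices are unseen at any time. So changing one coordinate of $y\in\{0,1\}^n$ changes $f(y)$ by at most $4q2^K/n\le4\cdot4^K/n$.

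For $B\ne\emptyset$, M\"obius inversion gives $e_B=\sum_{B'\subseteq B}(-1)^{|B'|}f(\one-\one_{B'})$. This is a sum of $2^{|B|-1}$ differences of the kind just bounded. Hence $|e_B|\le2\cdot8^K/n$. Multiplying the two bounds proves the claim.
\end{proof}

\noindent\textbf{The unidirectional tester.} Put each vertex into a set $S$ independently with probability $\rho$. If $|S|>6\rho n$, which has probability at most $1/6$, give up. Otherwise read the out-lists of all vertices of $S$, with at most $6000dn^{1-1/K}$ queries. Compute
\[
Z=\sum_{A\subseteq S}c_A\rho^{-|A|}=f(\one_S/\rho),
\]
and accept if $Z\ge1/2$. This is possible because $c_A=\sum_{A'\subseteq A}(-1)^{|A\setminus A'|}f(\one_{A'})$ is determined by the out-lists of the vertices in $A$.

The coordinates of $\one_S/\rho-\one$ are independent, with mean $0$ and variance at most $1/\rho$. So the products in the second expansion of $f$ are orthogonal. We get $\E[Z]=e_\emptyset=f(\one)$ and, by Claim~\ref{cl:coeff} and $K\ge2$,
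\[
\Var[Z]\le\rho^{-K}\sum_{B\ne\emptyset}e_B^2\le2\Big(\frac{24}{1000}\Big)^K<\frac1{216}.
\]
By Chebyshev's inequality, $\Pr[|Z-f(\one)|\ge1/6]\le1/6$. The total error probability is at most $1/3$. \qed

\subsection{Proof of Theorem \ref{thm:vertex}}
A \emph{source component} of a digraph is a strongly connected component that no edge enters. A \emph{sink component} is one that no edge leaves. The following estimation lemma is also used in Section~\ref{sec:strong}.

\begin{lemma}\label{lem:estimate}
Let $d,k,R,\delta>0$ be constants. Suppose that in each $d$-bounded digraph a real number $c_A$ is assigned to each nonempty set $A$ of at most $k$ vertices, such that
\begin{enumerate}
\item $c_A$ is determined by the out-lists of the vertices reachable from $A$ in at most $R$ steps, and
\item $\sum_{A\ni v}|c_A|\le R$ for every vertex $v$.
\end{enumerate}
Then $O(n^{1-1/k})$ unidirectional queries suffice to estimate $\sum_Ac_A$ within $\delta n$, with probability at least $1-\delta$.
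\end{lemma}
\begin{proof}
Let $C_0$ be a large constant and $\rho=C_0n^{-1/k}$. If $\rho\ge1$, read the whole input. Otherwise sample each vertex independently with probability $\rho$, and give up if the sample $S$ has more than $2\rho n/\delta$ vertices. Explore forwards from $S$ and output $\sum_{A\subseteq S}c_A\rho^{-|A|}$. This sum has the right expectation, and its variance is
\[
\sum_{A\cap A'\ne\emptyset}c_Ac_{A'}\big(\rho^{-|A\cap A'|}-1\big)\le\rho^{-k}\sum_v\Big(\sum_{A\ni v}|c_A|\Big)^2\le\frac{R^2n^2}{C_0^k}.
\]
The lemma follows from the inequalities of Markov and Chebyshev.
\end{proof}

\noindent\textbf{Reducing to connected patterns.} We now prove the first item. A \emph{pattern} $\tau=(F,Q)$ is a $d$-bounded digraph $F$ with a set $Q$ of at most $q$ vertices, such that each edge has an endpoint in $Q$ and each vertex is in $Q$ or adjacent to $Q$. There are finitely many patterns up to isomorphism. A pattern is \emph{proper} if, in each weak component of $F$, the vertices of $Q$ induce a weakly connected subgraph. An \emph{embedding} of $\tau$ in $G$ is an injective homomorphism $\phi:F\to G$ that preserves the indegree and outdegree of every vertex of $Q$. Let $\emb(\tau,G)$ be the number of embeddings.

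Fix the coins of the tester. Each leaf of its decision tree describes a pattern whose vertices are labels, with $Q$ the set of queried labels. The leaf is reached exactly when $\pi^{-1}$ restricts to an embedding of this pattern. This has probability $\emb(\tau,G)\,(n-|V(F)|)!/n!$. With probability $1-O(1/n)$ the fresh queries are at pairwise distance more than $2q$, and then the pattern is proper. So the tester accepts the randomly relabeled $G$ with probability
\[
\sum_{\tau\text{ proper}}w_\tau\,\emb(\tau,G)+O(1/n),
\]
where the weights $w_\tau\ge0$ depend only on the tester and on $n$.

Let $\tau$ have weak components $\tau_1,\dots,\tau_j$. A disjoint union of $\Omega(n)$ copies of $F$ admits $\Omega(n^j)$ embeddings of $\tau$, and probabilities are at most $1$. Hence $w_\tau=O(n^{-j})$. A vertex of $G$ lies in $O(1)$ embeddings of each $\tau_i$. Hence $\emb(\tau_i,G)=O(n)$ and $\emb(\tau,G)=\prod_i\emb(\tau_i,G)+O(n^{j-1})$. It therefore suffices to estimate $\emb(\tau,G)$ within $\delta n$ for each weakly connected proper pattern, where $\delta$ is a small constant.

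\medskip
\noindent\textbf{Counting source components.} Fix such a pattern $(F,Q)$. Let $\Phi$ be the set of injective homomorphisms $F\to G$ that preserve the outdegrees on $Q$. For $\phi\in\Phi$, let $X_\phi$ be the set of edges of $G$ that have their head in $\phi(Q)$ and are not in $\phi(F)$. Then $\phi$ is an embedding if and only if $X_\phi$ is empty, so
\[
\emb(\tau,G)=\sum_{\phi\in\Phi}\sum_{E\subseteq X_\phi}(-1)^{|E|}.
\]
For a term $(\phi,E)$, let $H$ be the subgraph formed by $\phi(F)$ and the edges of $E$.

\begin{claim}
The digraph $H$ has at most $k=(d-1)q+1$ source components.
\end{claim}
\begin{proof}
Let $U=\phi(Q)$. Give each vertex of $U$ a set of $d$ slots, and put each edge of $H$ that enters this vertex into a slot of its own. Choose $|U|-1$ edges of $H[U]$ that form a spanning tree when directions are ignored. At most $d|U|-(|U|-1)\le k$ slots hold no tree edge. We assign a different such slot to each source component.

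If the component contains a vertex outside $U$, then that vertex has an outgoing edge in $H$, and the head of this edge is in $U$. Assign the slot of this edge. If the component $W$ is contained in $U$, then all edges with head in $W$ lie inside $W$, and at most $|W|-1$ of them are tree edges. Assign a slot at $W$ that holds no tree edge. This slot is empty or holds an edge with tail in $W$, so no slot is assigned twice.
\end{proof}

Assign the term $(\phi,E)$ to the set $A$ that consists of the smallest vertex of each source component of $H$. Let $c_A$ be the sum of the terms assigned to $A$. All of $H$ is reachable from $A$ in $O(1)$ steps, and each vertex of $G$ lies in $H$ for only $O(1)$ terms. So Lemma~\ref{lem:estimate} applies. This proves the first item.

\medskip
\noindent\textbf{The lower bound.} Call a directed cycle \emph{odd} if it has length $q$, all its vertices have outdegree $1$, and $\sum_v(d-\mathrm{indeg}(v))$ over its vertices is odd. The property for the second item is that no cycle is odd. Odd cycles are disjoint. Let $B$ be their number.

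Each odd cycle must be touched, so at least $B/2$ modifications are needed. Also $(B+1)/2$ modifications suffice. Pair up the odd cycles, and in each pair insert an edge from the first cycle to a vertex of the second whose indegree is less than $d$. If a cycle is left over, delete one of its edges. This creates no new odd cycle.

Fix $\theta$ with $\frac12<\theta<\frac d{2d-1}$, and let $\eps=\theta/(2dq)$. For large $n$, an $\eps$-far digraph has $Bq>\theta n-q\ge n/2$. The tester picks a random vertex and uses $q$ vertex queries to check whether it lies on an odd cycle. If so it rejects, and otherwise it accepts with probability $2/3$. This is an $\eps$-tester.

For the hard instances, let $\Gamma$ be a $q$-cycle with $d-1$ ports at each vertex. Let $D=d$ and $N=\lfloor n/((2d-1)q)\rfloor$. Let $\mu_b$ be uniform on the strings whose number of zeros has parity $b$. These distributions agree below order $(d-1)q$. The digraph $G_0$ has no odd cycle. The digraph $G_1$ has $B=dN$, and $dN/2>\eps dn$ for large $n$. Lemma~\ref{lem:graph} finishes the proof. \qed

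\section{Bounds for Testing Strong Connectivity}\label{sec:strong}
In this section we prove Theorem~\ref{thm:strong}. Throughout, $d$ and $\eps$ are constants and $n$ is large.

\subsection{The lower bound}
Let $\ell=\lfloor1/(60\eps d)\rfloor$. Then $\ell\ge2$, and hence $\ell\ge1/(90\eps d)$. The template is a directed $\ell$-cycle with $d-1$ ports at each vertex, so $M=(d-1)\ell\ge1/(180\eps)$. Take $\mu_0,\mu_1$ from the second item of Lemma~\ref{lem:dist}. They agree below an order $k\ge\sqrt M\ge1/(14\sqrt\eps)$. Let $D=d-1$ and $N=\lfloor n/(2M)\rfloor$.

Put all feeders and all padding vertices on one directed cycle, the \emph{backbone}. From each copy, add one edge to the backbone, using a different backbone vertex for each copy. The resulting digraphs are $d$-bounded and contain $ND\ge n/(4\ell)$ copies.

In $G_0$, every copy receives an edge from the backbone, so $G_0$ is strongly connected. In $G_1$, each copy is a source component with probability at least $1/13$, independently of the others. So with probability $1-o(1)$, more than $n/(60\ell)\ge\eps dn$ copies are source components. Each of them needs a new entering edge, so $G_1$ is then $\eps$-far from strong connectivity. Lemma~\ref{lem:graph} gives the lower bound $\Omega(n^{1-1/k})=\Omega(n^{1-14\sqrt\eps})$.

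\subsection{The upper bound}
The following lemma is essentially from \cite{BR02}. We include a proof for completeness.

\begin{lemma}\label{lem:repair}
A $d$-bounded digraph with $a$ source components and $b$ sink components can be turned into a strongly connected $d$-bounded digraph with at most $3(a+b)$ modifications.
\end{lemma}
\begin{proof}
Suppose that the digraph is not strongly connected. Choose a source component $S$ and a sink component $T\ne S$, with $T$ unreachable from $S$ if such a pair exists. If all vertices of $S$ have indegree $d$, then $S$ spans at least $2|S|$ edges. One of them lies outside a fixed in-tree and out-tree spanning $S$, and deleting it does not change the components. The same holds for $T$ and outdegrees. So after at most two deletions we can insert an edge from $T$ to $S$.

If $T$ was unreachable from $S$, then $a+b$ drops by two. Otherwise every source component reaches every sink component. Then $S$ and $T$ merge into a component that is a source only if $a=1$, and a sink only if $b=1$. So either $a+b$ drops or the digraph becomes strongly connected. Now repeat.
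\end{proof}

Let $s=12/(\eps d)$, and call a vertex set \emph{small} if it has at most $s$ vertices. By Lemma~\ref{lem:repair}, an $\eps$-far digraph has $a+b>4n/s$. Fewer than $n/s$ components are not small. So there are more than $n/s$ small sink components or more than $n/s$ small source components. We detect the first case with $O(1)$ queries, by sampling $\lceil3s\rceil$ vertices and rejecting if the set reachable from one of them is small. It remains to detect the second case.

\medskip
\noindent\textbf{Clusters.} Consider the smallest equivalence relation in which any two vertices on a common directed cycle of length at most $s$ are equivalent. Call its classes \emph{clusters}. Each cluster is strongly connected. A forward search of depth $2s$ from a vertex reveals whether its cluster is small, and if so finds the cluster.

Let $X_W\le d|W|$ be the number of edges entering a small cluster $W$. The small source components are exactly the small clusters with $X_W=0$. Let $Y$ be their number. We must distinguish $Y=0$ from $Y>n/s$.

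\medskip
\noindent\textbf{Approximating $Y$ by a polynomial.} Let $k=\lceil7/\sqrt\eps\rceil\ge2\sqrt{ds}$, and let $T_k$ be the Chebyshev polynomial of degree $k$. For integers $1\le j\le s$, put
\[
g_j(x)=T_k\Big(1+\frac{2(1-x)}{dj}\Big)\Big/\,T_k\Big(1+\frac2{dj}\Big).
\]
Then $g_j(0)=1$. For $1\le x\le dj$, the numerator is at most $1$ in absolute value. We bound the denominator using $T_k(z)\ge\frac12(z+\sqrt{z^2-1})^k$ for $z\ge1$, and $1+2u\ge3^u$ for $0\le u\le1$. It is at least
\[
\frac12\Big(1+\frac2{\sqrt{dj}}\Big)^k\ge\frac12\,3^{k/\sqrt{dj}}\ge\frac12\,9^{\sqrt{s/j}}\ge\frac{4s}j .
\]
So $|g_j(x)|\le j/(4s)$ for $1\le x\le dj$. Since clusters are disjoint, the sum $Y'=\sum_{W\text{ small}}g_{|W|}(X_W)$ satisfies $|Y'-Y|\le n/(4s)$.

\medskip
\noindent\textbf{Putting things together.} Write $g_j(x)=\sum_{i=0}^k\beta_{j,i}\binom xi$. Then $Y'$ is a sum of terms $\beta_{|W|,|E|}$, one for each small cluster $W$ and each set $E$ of at most $k$ edges entering $W$. Assign such a term to the set $A$ of tails of $E$, or to $A=\{\min W\}$ if $E$ is empty. Let $c_A$ be the sum of the terms assigned to $A$. A forward search of depth $2s+1$ from $A$ determines $c_A$, and each vertex is involved in $O(1)$ terms.

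By Lemma~\ref{lem:estimate} with $\delta=1/(5s)$, we can estimate $Y'$ within $n/(5s)$ using $O(n^{1-1/k})$ queries. We reject if the estimate exceeds $n/(2s)$. With probability at least $1-\delta$, this accepts when $Y=0$ and rejects when $Y>n/s$. Since $k\le8/\sqrt\eps$, the tester makes $O(n^{1-\sqrt\eps/8})$ queries. This completes the proof of Theorem~\ref{thm:strong}. \qed

\end{document}
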